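\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{thrm}{Theorem}
\renewcommand{\thethrm}{\Alph{thrm}}

\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathfrak X}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\bC}{\mathbf C}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Conn}{\mathrm{Conn}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
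\newcommand{\Hp}{H^1_{\mathrm{par}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\title{Components of symplectic character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the connectedness of the variety of irreducible local systems with prescribed local monodromy on a punctured Riemann surface, with no genericity assumption on the eigenvalues. We prove a numerical criterion for connectedness, valid for every simply connected simple group. For the symplectic group, we deduce that the variety is always connected when $\pm1$ are not eigenvalues. The criterion is sharp: on its boundary there are symplectic character varieties of arbitrarily large dimension with exactly two components, and we determine these for semisimple classes without the eigenvalue $-1$. The second component lies over a theta divisor in the stack of parabolic bundles.
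\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex reductive group and let $\Sigma$ be a compact Riemann surface of genus $g$ with marked points $p_1,\dots,p_k$. A tuple $\bC=(C_1,\dots,C_k)$ of conjugacy classes of $G$ gives rise to the equation
\begin{align}\label{eq}
[A_1,B_1]\cdots[A_g,B_g]\,X_1\cdots X_k=1,\qquad A_j,B_j\in G,\quad X_i\in C_i .
\end{align}
A solution is \emph{irreducible} if it lies in no proper parabolic subgroup. Irreducible solutions up to conjugation form a variety $\X(\bC)$. The Deligne--Simpson problem asks when $\X(\bC)$ is nonempty. This paper is concerned with the companion problem of whether it is connected or, what is the same, irreducible. We count the empty set as connected.

For $\GL_n$ both problems have a long history, surveyed by Kostov~\cite{K04}. Crawley-Boevey~\cite{CB01,CB03} solved their additive versions. Connectedness was proved by Hausel, Letellier and Rodriguez-Villegas~\cite{HLR13} for generic semisimple classes, and by Soibelman~\cite{So13} under a strict inequality on the multiplicities of eigenvalues. The existence problem was settled by Crawley-Boevey and Hubery~\cite{CBH25} and by Shu~\cite{S25}, and irreducibility very recently by Shu~\cite{S26}.

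The extension of this theory to other groups is largely open; see the closing discussion in~\cite{He26}. Closed surfaces were treated by J.~Li~\cite{Li93}. In the presence of punctures, the results known to us come from counting points over finite fields. They require generic classes, one of which is regular semisimple~\cite{KNWG}, or a Fuchsian group of large enough measure~\cite{LST20}.

Our main results concern $\Sp_n$, acting on $\C^n$ with $n$ even. Let $\X^s(\bC)\subseteq\X(\bC)$ be the open set of solutions for which $\C^n$ is a simple module. Away from the eigenvalues $\pm1$, the answer is the same as for $\GL_n$.

\begin{thrm}[Corollary~\ref{no-pm1}]\label{A}
If no $C_i\subset\Sp_n$ has the eigenvalue $1$ or $-1$, then $\X^s(\bC)$ is connected.
\end{thrm}

Here the genus, the Jordan forms and the relations among the eigenvalues are arbitrary. The eigenvalue $1$ brings a new phenomenon. Let $m_i$ be the largest dimension of an eigenspace of an element of $C_i$, and consider the inequality
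\begin{align}\label{Kostov}
\sum_{i=1}^k(n-m_i)\geq(2-2g)\,n .
\end{align}
It is automatic for $g\geq1$. For $g=0$ it is Kostov's condition, which describes the fundamental region of a star-shaped quiver.

\begin{thrm}[Theorems~\ref{connected}, \ref{two}]\label{B}
Let $C_i\neq\{1\}$ be semisimple classes of $\Sp_n$ without the eigenvalue $-1$, subject to \eqref{Kostov}. Then $\X^s(\bC)$ is connected unless
\[
g=0\quad\text{and}\quad\sum_{i=1}^k\rk(C_i-1)=2n .
\]
In the latter case it has exactly two components, with one exception: it is empty if $k=3$ and each class has three eigenvalues of multiplicity $n/3$.
\end{thrm}

For instance, take $n\geq4$ classes with eigenvalues $\xi_i,\xi_i^{-1},1,\dots,1$. For all $\xi_i\neq\pm1$ we get two components of dimension $n^2-3n$. The upper bounds in Theorem~\ref{B} are proved for many non-semisimple classes as well, and there is an additive version (Corollary~\ref{additive}).

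Both theorems rest on a criterion for an arbitrary simply connected simple group $G$. To a semisimple class, and more generally to a class induced from a central element, one attaches a reductive subgroup $M$, its \emph{type} (Definition~\ref{type}). Let $\alpha(M)$ be the maximum of $\dim M.y/\dim G.y$ over the nonzero nilpotent elements $y$ of $\mathrm{Lie}(M)$, and put $\alpha(M)=0$ if $M$ is a torus. This constant was introduced by Bezrukavnikov, Liebeck, Shalev and Tiep~\cite{BLST18} in order to bound character values.

\begin{thrm}[Theorem~\ref{criterion}]\label{C}
Suppose that $C_i$ has type $M_i$ and that
\[
2g-2+\sum_{i=1}^k\bigl(1-\alpha(M_i)\bigr)>0 .
\]
Then $\X(\bC)$ is connected.
\end{thrm}

The left-hand side vanishes in the disconnected cases of Theorem~\ref{B}, so the strict inequality cannot be relaxed.

We pass from local systems to connections, and stratify the underlying bundles by the dimension of their automorphism groups. This is the method of Beilinson and Drinfeld~\cite{BD}, used for $\GL_n$ in~\cite{CB01,CB04,So13}. In those works all endomorphisms of a bundle enter the count. The point here is that a component made of \emph{irreducible} connections sees only nilpotent ones (Proposition~\ref{unipotent}). This is what removes the genericity assumptions and leads to a sharp threshold.

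We do not treat all symplectic classes. Apart from Theorem~\ref{C}, nothing is claimed when $-1$ is an eigenvalue, when the eigenvalue $1$ has Jordan blocks of both parities, or when $1$ is an eigenvalue and \eqref{Kostov} fails.

\tableofcontents

\section{Connections on an orbifold curve}

In this section, we describe $\X(\bC)$ by connections. The material is standard; see~\cite{B11,BS15}. From now on $G$ is simple and simply connected, with Lie algebra $\g$ and maximal torus $T$.

\subsection{Classes of type $M$}\label{classes}

Let $s\in T$. Its centralizer $H$ is connected. Let $M\supseteq T$ be a Levi subgroup of $H$ and $MU$ a parabolic subgroup of $H$ with unipotent radical $U$. A unique class $C$ of $G$ meets $sU$ in a dense subset, and it does not depend on $U$ by~\cite{LS79}.

\begin{Def}\label{type}
Such a class $C$ is said to be of \emph{type} $M$.
\end{Def}

Thus the class of $s$ has type $Z_G(s)$, and every regular class has type $T$.

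No root outside $M$ is identically $1$ on the component $sZ(M)^\circ$ of $Z(M)$. Torsion points are dense in this component. So we can write
\[
s=t\exp(2\pi\sqrt{-1}\,\lambda),\qquad t\ \text{of finite order } N,\quad Z_G(t)=M,\quad\lambda\in\mathrm{Lie}\,Z(M).
\]
We fix classes $C_i$ of type $M_i$ and such data $(t_i,N_i,\lambda_i)$, and set $\m_i=\mathrm{Lie}(M_i)$.

\subsection{The stack $\Bun$}

Let $\cC$ be the orbifold obtained from $\Sigma$ by giving $p_i$ a cyclic isotropy group of order $N_i$, and let $K$ be its canonical bundle. For a vector bundle $F$ on $\cC$, the Riemann--Roch formula gives
\begin{align}\label{RR}
\chi(F)+\chi(F^*)=(2-2g)\rk F-\sum_i\codim F_{p_i}^{\mathrm{inv}},
\end{align}
where $F_{p_i}^{\mathrm{inv}}$ is the part of the fiber fixed by the isotropy group.

Let $\Bun$ be the stack of $G$-bundles $E$ on $\cC$ such that the generator of the isotropy group at $p_i$ acts by a conjugate of $t_i$. It is smooth, and it is connected because $G$ is simply connected~\cite{H10,BS15}. By \eqref{RR}, its dimension is
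\[
d=-\chi(\ad E)=(g-1)\dim\g+\tfrac12\sum_i(\dim\g-\dim\m_i).
\]
We write $\g_E=H^0(\ad E)$ for the Lie algebra of $\Aut(E)$.

\subsection{The stack $\Conn$}\label{conn}

Let $\Conn$ be the stack of pairs $(E,\nabla)$, where $E\in\Bun$ and $\nabla$ is a connection which is regular away from the $p_i$ and has the following form in an orbifold chart at each of them. We drop the index $i$.
\[
\nabla=\mathrm d-\Bigl(N\lambda+\sum_{j\geq1}Y_jw^j\Bigr)\frac{\mathrm dw}{w},\qquad \Ad(t)Y_j=e^{-2\pi\sqrt{-1}\,j/N}\,Y_j .
\]
The obstruction to the existence of $\nabla$ on $E$ is an Atiyah class $o(E)\in H^1(\ad E\otimes K)=\g_E^*$. If it vanishes, the connections on $E$ form a torsor under $H^0(\ad E\otimes K)$, which has dimension $d+\dim\g_E$.

Let $\Conn^{\irr}$ be the locus where the monodromy is irreducible. It is open in the analytic topology. It is also constructible, because the degree of a flat parabolic reduction is determined by the residues up to finitely many choices. So it is Zariski open. Deformations of $(E,\nabla)$ are governed by the self-dual complex $\ad E\to\ad E\otimes K$ of invariant sections. An irreducible solution has finite centralizer, and its conjugacy class is closed~\cite{R88}. Hence this complex has cohomology only in degree $1$, and $\Conn^{\irr}$ is smooth of pure dimension $2d$.

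\begin{lem}\label{RH}
A Zariski open subset of $\X(\bC)$ has at most as many components as $\Conn^{\irr}$. If the $C_i$ are semisimple, then monodromy identifies $\Conn$ analytically with the stack of all solutions of \eqref{eq}.
\end{lem}

\begin{proof}
An equivariant holomorphic gauge transformation removes the nonresonant terms of $\nabla$. The component of $Y_j$ in a root space $\g_\phi$ is resonant if $j=N\phi(\lambda)$, and equivariance then says that $\phi(s)=1$. The roots with $\phi(s)=1$ and $\phi(\lambda)>0$ are those of the unipotent radical $U$ of a parabolic subgroup $MU$ of $H$. So the normal forms are
\[
\mathrm d-\bigl(N\lambda+\Ad(w^{N\lambda})Y\bigr)\,\mathrm dw/w,\qquad Y\in\mathrm{Lie}(U),
\]
with monodromy $s\exp(2\pi\sqrt{-1}\,Y/N)$. Thus the local monodromy always lies in the closure of $C_i$. Conversely, by gluing in normal forms, every solution of \eqref{eq} comes from a point of $\Conn$.

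The preimage of a Zariski open subset of $\X(\bC)$ is therefore the complement of a closed analytic subset of $\Conn^{\irr}$, and it maps onto that subset. This gives the first claim. In the semisimple case $U=1$. There is a single normal form, and its automorphisms over the punctured disc are the constants in $M$, which extend over the puncture. This gives the second claim.
\end{proof}

\section{A criterion for connectedness}

In this section, we attach a family of nilpotent endomorphisms to each component of $\Conn^{\irr}$, and we bound the dimension of such families.

\subsection{Components and automorphisms}

Let $Z$ be a component of $\Conn^{\irr}$. Its image in $\Bun$ contains a dense, smooth, irreducible, locally closed substack $S$ on which $r=\dim\g_E$ is constant. Over $S$ the spaces $H^j(\ad E\otimes K)$ form vector bundles compatible with base change, and $o(E)$ vanishes. So the preimage of $S$ in $\Conn$ is an affine bundle of rank $d+r$. This bundle is irreducible, and so its intersection with $\Conn^{\irr}$ is a dense open part of $Z$. In particular, $Z$ is determined by the closure of $S$.

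\begin{prop}\label{unipotent}
We have $\codim S=r$. For $E\in S$, every element of $\g_E$ is nilpotent.
\end{prop}

\begin{proof}
The first claim follows from $2d=\dim S+d+r$.

Let $\mathcal N\subseteq H^0(\ad E\otimes K)$ be the conormal space of $S$ at $E$. It has dimension $r$. Let $\nabla$ be any connection on $E$ and let $\zeta\in H^1(\ad E)$ be tangent to $S$. An affine bundle is smooth over its base, so $\nabla$ lifts along $\zeta$. The obstruction to such a lift is $\nabla\zeta\in H^1(\ad E\otimes K)$, which must therefore vanish. For $x\in\g_E$ we get $\langle\nabla x,\zeta\rangle=-\langle x,\nabla\zeta\rangle=0$, that is, $\nabla x\in\mathcal N$.

Up to sign, $x\mapsto\nabla x$ is the infinitesimal action of $\Aut(E)$ on connections. It follows that $\Aut(E)^\circ$ preserves each affine space $\nabla+\mathcal N$. Now choose $\nabla$ irreducible. Its orbit has dimension $r$, so it is dense in $\nabla+\mathcal N$. The conjugacy class of the monodromy of $\nabla$ is closed, and hence every connection in $\nabla+\mathcal N$ is irreducible.

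A torus in $\Aut(E)$ acts on $\nabla+\mathcal N$ by affine maps, so it has a fixed point. As irreducible connections have finite stabilizers, the torus is trivial. Thus $\Aut(E)^\circ$ is unipotent.
\end{proof}

\subsection{The stack $I(\cO)$}

For an adjoint orbit $\cO\subset\g$, let $I(\cO)$ be the constructible locus of pairs $(E,x)$ such that $E\in\Bun$ and $x\in\g_E$ lies in $\cO$ at the generic point of $\cC$. By Proposition~\ref{unipotent}, the pairs $(E,x)$ with $E\in S$ form an irreducible stack of dimension $d$. This yields

\begin{cor}\label{attach}
At most one component of $\Conn^{\irr}$ has $r=0$. For each other component $Z$, there are a nilpotent orbit $\cO\neq0$ and an irreducible $d$-dimensional substack of $I(\cO)$ whose image in $\Bun$ has the same closure as that of $Z$.
\end{cor}

To estimate $\dim I(\cO)$ we need the following lemma.

\begin{lem}\label{graded}
Let $\m=\oplus_j\m_j$ be a reductive Lie algebra graded by a cocharacter. Let $y$ be a general element of $\m_{\geq2}$, with component $y_2$ in $\m_2$, and let $\rho$ be the rank of $\ad y_2:\m_{-1}\to\m_1$. Then $\dim[\m,y]=2\dim\m_{\geq2}+\rho$.
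\end{lem}

\begin{proof}
There are finitely many nilpotent orbits, so the orbit of $y$ meets $\m_{\geq2}$ in a dense set. Hence $\m_{\geq2}\subseteq[\m,y]$. The intersection of a nilpotent orbit with the nilradical of a Borel subalgebra is Lagrangian~\cite[Theorem 3.3.7]{CG}. So $\m_{\geq2}$ is isotropic in the symplectic space $[\m,y]$. Its orthogonal complement is $[\m_{\geq-1},y]$. On the latter, the symplectic form is given by $(y,[a,a'])$ for $a,a'\in\m_{\geq-1}$, and it has rank $\rho$. The formula follows.
\end{proof}

\begin{prop}\label{estimate}
For each irreducible component $J$ of $I(\cO)$, there are elements $y_i\in\m_i\cap\overline\cO$ such that
\begin{align}\label{defect}
d-\dim J\ \geq\ (g-1)\dim\cO+\tfrac12\sum_i\bigl(\dim\cO-\dim M_i.y_i\bigr).
\end{align}
Here $y_i$ is conjugate to $x(p_i)$ for a general $(E,x)\in J$.
\end{prop}

\begin{proof}
We first assume that $\cO$ is nilpotent. Let $\g=\oplus_j\g_j$ be the grading given by an $\mathfrak{sl}_2$-triple, and let $P$ be the parabolic subgroup with Lie algebra $\p=\g_{\geq0}$. Recall that $\dim\cO=\dim\g-\dim\g_0-\dim\g_1$. A pair $(E,x)$ has a canonical reduction to $P$ at the generic point. It extends over $\cC$ since $G/P$ is projective. Write $E(-)$ for the bundle associated with a $P$-module. We may thus replace $I(\cO)$ by the stack of $P$-bundles with a section $x$ of $E(\g_{\geq2})$ that lies generically in the open $P$-orbit.

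The deformation complex of this stack is $\ad x:E(\p)\to E(\g_{\geq2})$. Its cokernel is a torsion sheaf. So its second hypercohomology vanishes, and the same holds after twisting by $-\sum_ip_i$. Consequently the stack is smooth, with
\[
\dim J=\chi(E(\g_{\geq2}))-\chi(E(\p))=-\chi(E(\g_0))-\chi(E(\g_1)),
\]
and restriction to the points $p_i$ is a smooth morphism. At $p_i$, we conjugate the grading so that $t_i$ lies in the Levi subgroup of $P$. Then $\m_i=\oplus_j\m_{i,j}$ is graded. By the smoothness of restriction, $y_i=x(p_i)$ is general in $\m_{i,\geq2}$ at a general point of $J$.

By \eqref{RR}, we have
\begin{align*}
-\chi(E(\g_0))&=(g-1)\dim\g_0+\tfrac12\sum_i(\dim\g_0-\dim\m_{i,0}),\\
-\chi(E(\g_1))&=(g-1)\dim\g_1+\tfrac12\sum_i(\dim\g_1-\dim\m_{i,1})-\tfrac12\,\ell,
\end{align*}
where $\ell=\chi(E(\g_1))-\chi(E(\g_{-1}))$. The map
\begin{align}\label{odd}
\ad x:E(\g_{-1})\to E(\g_1)
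\end{align}
is generically an isomorphism, and $\ell$ is the dimension of the space of sections of its cokernel. Let $\rho_i$ be the rank of the induced map $\m_{i,-1}\to\m_{i,1}$. Then $\ell\geq\sum_i(\dim\m_{i,1}-\rho_i)$. Altogether,
\[
d-\dim J\geq(g-1)\dim\cO+\tfrac12\sum_i\bigl(\dim\cO-2\dim\m_{i,\geq2}-\rho_i\bigr).
\]
By Lemma~\ref{graded}, this is \eqref{defect}.

With $z=\dim\g-\dim\cO$, the inequality \eqref{defect} reads
\[
\dim J\leq(g-1)z+\tfrac12\sum_i\bigl(z-\dim Z_{M_i}(y_i)\bigr),
\]
and the above argument proves it for any connected reductive group. Now let $\cO$ be arbitrary. The semisimple part of $x$ is a section of $\ad E$ lying everywhere in one orbit, so it reduces $E$ to a Levi subgroup $L$. There are finitely many local types of such reductions. We apply the last inequality to $L$ and the nilpotent part of $x$. The centralizers which appear do not change, and the proposition follows.
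\end{proof}

\begin{rem}\label{equality}
If $\cO$ is nilpotent and \eqref{defect} is an equality, then the map \eqref{odd} is an isomorphism away from the $p_i$ for a general point of $J$.
\end{rem}

\subsection{The criterion}

We set $\kappa=2g-2+\sum_i(1-\alpha(M_i))$.

\begin{thm}\label{criterion}
If $\kappa>0$, then $\X(\bC)$ and all its Zariski open subsets are connected.
\end{thm}

\begin{proof}
Let $\cO\neq0$ be nilpotent. In \eqref{defect} we have
\[
\dim M_i.y_i\leq\alpha(M_i)\dim G.y_i\leq\alpha(M_i)\dim\cO .
\]
Hence $\dim I(\cO)\leq d-\frac\kappa2\dim\cO<d$. Now apply Corollary~\ref{attach} and Lemma~\ref{RH}.
\end{proof}

\begin{rem}\label{regular}
We have $\alpha(M)<1$ if $M\neq G$. Indeed, if $\dim M.y=\dim G.y$, then $y$ commutes with $\m^\perp$, which generates $\g$. So $\kappa>0$ if $g\geq2$, or if $g=1$ and some class is not central, or if two classes are regular and a third one is not central.
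\end{rem}

\section{Levi subgroups of the symplectic group}

In this section, we bound $\alpha(M)$ for Levi subgroups of $G=\Sp_n$ and study when the bound is attained.

\subsection{The function $Q$}

Let $\C^n=\oplus_{a=-q}^qV_a$ with $q\geq1$, where $V_0$ is symplectic and possibly zero, and where $V_a$ and $V_{-a}$ are nonzero isotropic subspaces in duality for $a>0$. Let
\[
M=\Sp(V_0)\times\prod_{a>0}\GL(V_a),\qquad v_a=\dim V_a,\qquad m=\max_av_a,\qquad\theta=m/n .
\]
We call $M$ \emph{uniform} if every nonzero $v_a$ equals $m$. For a vector $\bb=(b_a)$ with $0\leq b_a\leq v_a$ and $b=\sum_ab_a$, we set
\[
Q(\bb)=\theta\,b(n-b)-\sum_ab_a(v_a-b_a),\qquad\eta(\bb)=b_0-\theta b .
\]
Put $f=b/n$, and $f_a=b_a/v_a$ whenever $v_a\neq0$. Expanding the squares gives
\begin{align}\label{Kac}
Q(\bb)=\sum_a\Bigl((m-v_a)\,v_a\,f_a(1-f_a)+m\,v_a\,(f_a-f)^2\Bigr),
\end{align}
a variant of an identity used by Kac~\cite{Ka80} in the fundamental region. Hence $Q(\bb)\geq0$. Moreover $Q(\bb)>0$ if $M$ is not uniform and $0<b<n$. So far $\bb$ may have real entries. In the next lemma, the entries are integers.

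\begin{lem}\label{Q}
\begin{enumerate}
\item If $v_0=m$, then $Q(\bb)\geq|\eta(\bb)|$. If further $M$ is not uniform and $0<b<n$, then $Q(\bb)=\eta(\bb)$ only if $b=1$, and $Q(\bb)=-\eta(\bb)$ only if $b=n-1$.
\item If $v_0<m$ and $\eta(\bb)>0$, then $Q(\bb)>2\eta(\bb)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Replacing each $b_a$ by $v_a-b_a$ preserves $Q$ and changes the sign of $\eta$. The case $\eta=0$ follows from \eqref{Kac}, so we assume that $\eta>0$. Put
\[
n'=n-m,\qquad f'=(b-b_0)/n',\qquad\tau=b_0-mf' .
\]
Then $\eta=n'\tau/n$, and \eqref{Kac} becomes $Q=\eta\tau+R$, where
\[
R=\sum_{a\neq0}\Bigl((m-v_a)\,v_a\,f_a(1-f_a)+m\,v_a\,(f_a-f')^2\Bigr).
\]
If $\tau\geq1$, then $Q\geq\eta$, and equality forces $\tau=1$ and $R=0$. When $M$ is not uniform, $R=0$ implies that $f'\in\{0,1\}$. Since $\tau=1$, we get $f'=0$ and $b=b_0=1$.

Suppose that $0<\tau<1$. We claim that $R>\frac{n'}n\tau(1-\tau)$, which means that $Q>\eta$. If some $a$ has $v_a<m$ and $0<b_a<v_a$, then $R\geq\frac12$ and the claim holds. Otherwise, all $mf_a$ with $a\neq0$ are integers. Their mean with the weights $v_a/n'$ is $b_0-\tau$, so their variance is at least $\tau(1-\tau)$. Thus $R\geq\frac{n'}m\tau(1-\tau)$, and the claim holds again.

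(2). Put $u=\theta b$ and $w=b_0-1$. We have $0<u<b_0\leq m-1$. The term $a=0$ of \eqref{Kac} equals $\eta^2+(m-v_0)(b_0-u^2/m)$. Therefore
\[
Q-2\eta\geq(w-u)^2+w-u^2/m .
\]
If $w=0$, the right-hand side is positive. If $1\leq w\leq m-2$, its minimum over all real $u$ is $w-w^2/(m-1)$, which is positive.
\end{proof}

\subsection{Dimensions of orbits}

\begin{prop}\label{ratio}
For every nonzero $y\in\mathrm{Lie}(M)$ we have $\dim M.y\leq\theta\dim G.y$. Equality implies that $v_0=m$. If $M$ is not uniform, it also implies that $y$ has rank one.
\end{prop}

\begin{proof}
A \emph{column} of $y$ is a nonzero space $\ker(y-\mu)^j/\ker(y-\mu)^{j-1}$ with $\mu\in\C$ and $j\geq1$. It is graded by the $V_a$, and so it has a dimension vector $\bb$. Give it the weight $\epsilon=1$ if $\mu\neq0$, the weight $\epsilon=0$ if $\mu=0$ and $j$ is odd, and the weight $\epsilon=2$ if $\mu=0$ and $j$ is even.

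Twice the dimension of $Z_G(y)$ equals $\sum b^2$ plus the number of odd nilpotent Jordan blocks of $y$, and the latter number is $n-\sum\epsilon b$. Here and below the sums run over the columns. Thus
\[
2\dim G.y=\sum\bigl(b(n-b)+\epsilon b\bigr),\qquad 2\dim M.y=\sum\Bigl(\sum_ab_a(v_a-b_a)+\epsilon b_0\Bigr),
\]
and therefore
\begin{align}\label{columns}
2(\theta\dim G.y-\dim M.y)=\sum\bigl(Q(\bb)-\epsilon\,\eta(\bb)\bigr).
\end{align}
Since $y\neq0$, every column has $0<b<n$, and some column has $\epsilon>0$.

If $v_0=0$, then $\eta<0$ on all columns, and \eqref{columns} is positive. If $0<v_0<m$, then $M$ is not uniform, and each term is positive by \eqref{Kac} and Lemma~\ref{Q}(2).

If $v_0=m$, then $\sum\eta(\bb)=0$. So we may replace $\epsilon$ by $\epsilon-1$ in \eqref{columns}, after which each term is nonnegative by Lemma~\ref{Q}(1). Suppose that all terms vanish and that $M$ is not uniform. Then no column has $\epsilon=1$, so $y$ is nilpotent. The column $\ker y$ satisfies $Q=-\eta$, so it has dimension $n-1$.
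\end{proof}

If $v_0=m$, a rank one element of $\mathfrak{sp}(V_0)$ has orbits of dimensions $m$ and $n$ under $M$ and $G$. So $\alpha(M)=\theta$ in this case, and $\alpha(M)<\theta$ otherwise.

\section{Symplectic character varieties}

In this section, we assume that $G=\Sp_n$ and prove the upper bounds in Theorems~\ref{A} and~\ref{B}.

\subsection{Admissible classes}

\begin{Def}
A class $C\neq\{1\}$ is \emph{admissible} if $-1$ is not an eigenvalue and the Jordan blocks with eigenvalue $1$ all have sizes of the same parity. A tuple $\bC$ of admissible classes subject to \eqref{Kostov} is \emph{critical} if $g=0$, if $\sum_i\rk(C_i-1)=2n$, and if no $C_i$ has a Jordan block of even size with eigenvalue $1$.
\end{Def}

An admissible class is of type $M$, where $M$ is a Levi subgroup as in the previous section. Indeed, a unipotent class of a general linear group is the Richardson class for the Levi subgroup given by the dual partition. On the generalized eigenspace of $1$, the unipotent class is even. So it is the Richardson class for the Levi subgroup given by the weight spaces of its $\mathfrak{sl}_2$-triple. With these choices, $m$ is the largest dimension of an eigenspace of $C$, and $v_0$ is the number of odd Jordan blocks with eigenvalue $1$. The element $t$ of Section~\ref{classes} is the identity on $V_0$ and acts on the other $V_a$ by distinct scalars different from $\pm1$.

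We write $v_{ia}$, $m_i$, $\theta_i$, $Q_i$ and $\eta_i$ for the data attached to $M_i$. Then $\bC$ is critical if and only if
\begin{align}\label{critical}
g=0,\qquad\sum_i(1-\theta_i)=2,\qquad v_{i0}=m_i\ \text{ for all } i .
\end{align}
This implies that each $m_i$ is even and that $n\geq4$.

\subsection{Critical tuples}

Let $\cO_1\subset\g$ be the orbit of elements of rank one. We identify $\g$ with $S^2\C^n$, so that these are the squares of nonzero vectors.

\begin{prop}\label{top}
Let $\bC$ be critical, and suppose that some $M_i$ is not uniform. Then $\dim I(\cO)<d$ for all adjoint orbits $\cO\neq0,\cO_1$. Moreover $\dim I(\cO_1)\leq d$, and $I(\cO_1)$ has at most one component of dimension $d$.
\end{prop}

\begin{proof}
Let $\cO\neq0$ and let $J$ be a component of $I(\cO)$. By Proposition~\ref{ratio},
\[
\dim M_i.y_i\leq\theta_i\dim G.y_i\leq\theta_i\dim\cO .
\]
So \eqref{defect} and \eqref{critical} give $\dim J\leq d$. Suppose that $\dim J=d$. Then all these inequalities are equalities, and in particular $y_i\in\cO$ for all $i$. Looking at a non-uniform $M_i$, we find that $\cO=\cO_1$.

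Since $n\geq4$, the grading attached to $\cO_1$ has $\g_1\neq0$. By Remark~\ref{equality}, for a general $(E,x)\in J$, the section $x$ has no zero away from the $p_i$. So it lies in $\cO_1$ everywhere, and it reduces $E$ to the centralizer $\{\pm1\}\times G_1$. Here $G_1$ is the stabilizer of a nonzero vector, a semidirect product of $\Sp_{n-2}$ and a Heisenberg group. As $t_i$ does not have the eigenvalue $-1$, the associated $\{\pm1\}$-bundle descends to $\mathbb P^1$ and is trivial.

Hence $(E,x)$ comes from a $G_1$-bundle whose local types are determined by the $t_i$. The stack of these bundles is smooth. It is connected, since each $G_1$-bundle degenerates to an $\Sp_{n-2}$-bundle and $\Sp_{n-2}$ is simply connected. So its image in $I(\cO_1)$ is irreducible, and $J$ is the closure of this image.
\end{proof}

\begin{lem}\label{uniform}
If $\bC$ is critical and all $M_i$ are uniform, then $k=3$, all $m_i$ equal $n/3$, and $\X^s(\bC)$ is empty.
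\end{lem}

\begin{proof}
Each $1/\theta_i$ is an odd integer, at least $3$, so \eqref{critical} gives the first two claims. For the last one, we use the solution of the Deligne--Simpson problem for $\GL_n$~\cite{CBH25,S25}. It attaches to $\bC$ a dimension vector $\beta$ of a star-shaped quiver and a character $q$ of the root lattice. If a simple solution exists, then $p(\beta)>\sum_jp(\beta_j)$ for every decomposition of $\beta$ into two or more positive roots with $q^{\beta_j}=1$, where $1-p$ is the Tits form.

Here the quiver is of affine type $E_6$, and $\beta=m\delta$, where $\delta$ is the minimal imaginary root and $m=n/3\geq2$. Up to inversion, $q^\delta$ is the product of the roots of the three minimal polynomials, which is $1$. As $p(m\delta)=p(\delta)=1$, the inequality fails.
\end{proof}

\subsection{Upper bounds}

\begin{thm}\label{connected}
Let $\bC$ be a tuple of admissible classes subject to \eqref{Kostov}. Then $\X^s(\bC)$ is connected if $\bC$ is not critical, and it has at most two components if $\bC$ is critical.
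\end{thm}

\begin{proof}
If $(g,k)=(1,0)$, then $\X^s(\bC)$ is empty. In all other non-critical cases, $\kappa>0$ by Proposition~\ref{ratio}, and Theorem~\ref{criterion} applies. In the critical case, we may assume by Lemma~\ref{uniform} that some $M_i$ is not uniform. We conclude by Proposition~\ref{top}, Corollary~\ref{attach} and Lemma~\ref{RH}.
\end{proof}

For a local system $F$ on the punctured sphere, let $\Hp(F)$ be the image of $H^1_c(F)$ in $H^1(F)$. For two local systems $U$ and $U'$, the Euler characteristic formula reads
\begin{multline}\label{Euler}
\dim\Hom(U,U')+\dim\Hom(U',U)-\dim\Hp(U^*\otimes U')\\
=\sum_ih_i-(k-2)\rk U\rk U',
\end{multline}
where $h_i$ is the dimension of the space of linear maps intertwining the monodromies at $p_i$.

\begin{cor}\label{no-pm1}
If no $C_i$ has the eigenvalue $1$ or $-1$, then $\X^s(\bC)$ is connected.
\end{cor}

\begin{proof}
The classes are admissible, and $v_{i0}=0$. By Theorem~\ref{connected}, we may assume that \eqref{Kostov} fails. As $m_i\leq n/2$, this forces $g=0$ and $k\leq3$. There is no simple solution for $k\leq2$. So let $k=3$ and $m_1+m_2+m_3>n$.

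Let $\xi_i$ be an eigenvalue of $C_i$ whose eigenspace has dimension $m_i$. The same then holds for $\xi_i^{-1}$. Any three numbers are the traces of a triple in $\mathrm{SL}_2$ with product $1$, so there is a local system $U$ of rank two with eigenvalues $\xi_i^{\pm1}$ at $p_i$. Let $U'$ be a simple solution. The right-hand side of \eqref{Euler} is $2\sum_im_i-2n>0$. So there is a nonzero map between $U$ and $U'$, whence $n=2$. Now the three classes are regular, and Remark~\ref{regular} applies.
\end{proof}

\section{The second component}

In this section, we assume that $\bC$ is a critical tuple of semisimple classes and that some $M_i$ is not uniform. We show that the bound in Theorem~\ref{connected} is attained, whatever the eigenvalues are.

\subsection{Dimension vectors}

Let $\xi_{ia}$ be the eigenvalue of $C_i$ of multiplicity $v_{ia}$. For fixed $i$ these are distinct, with $\xi_{i0}=1$ and $\xi_{i,-a}=\xi_{ia}^{-1}$. A subquotient of a solution has a dimension vector $\bb=(b;b_{ia})$, which records its rank and the multiplicities of the $\xi_{ia}$. Its dual has the vector $\bb^*=(b;b_{i,-a})$. We call $\bb$ \emph{symmetric} if $\bb=\bb^*$. Put $\bv=(n;v_{ia})$ and
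\[
(\bb,\bb')=\sum_{i,a}b_{ia}b'_{ia}-(k-2)\,bb' .
\]
This is the right-hand side of \eqref{Euler}. So $(\bu,\bu)\leq2$ for a simple local system, and $(\bu,\bu')\leq0$ for two non-isomorphic simple ones. By \eqref{critical},
\begin{align*}
c(\bb)&:=-(\bb,\bv-\bb)=\sum_iQ_i(\bb),\\
\eta(\bb)&:=\sum_ib_{i0}-(k-2)\,b=\sum_i\eta_i(\bb).
\end{align*}
In particular, $\eta(\bv)=0$, and $c(\bb)>0$ for all real $\bb$ with $0\leq\bb\leq\bv$ and $0<b<n$. Taking $\bb=\bv/2$ in \eqref{Kac}, we get
\begin{align}\label{norm}
-(\bv,\bv)=\sum_{i,a}(m_i-v_{ia})\,v_{ia}>0 .
\end{align}
The form is positive definite on the hyperplane $b=0$, hence also on $\bv^\perp$.

The integer $(\bb,\bb)$ is always even. For symmetric $\bb$, we have $b-b_{i0}=2\sum_{a>0}b_{ia}$. It follows that, for symmetric $\bb$ and $\bb'$,
\begin{align}\label{parity}
(\bb,\bb')\equiv0\pmod2,\qquad(\bb,\bb)+\eta(\bb)\equiv2b(b+1)\equiv0\pmod4 .
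\end{align}
For a symplectic local system $U$ with vector $\bb$, the Euler characteristic formula gives
\begin{align}\label{e}
\dim\Hp(\mathfrak{sp}(U))-2\dim H^0(\mathfrak{sp}(U))=e(\bb):=-\tfrac12\bigl((\bb,\bb)+\eta(\bb)\bigr).
\end{align}
Note that $e(\bv)=2d$.

\begin{lem}\label{Levi}
Let $\bv=\bb+\sum_{j=1}^r(\bu_j+\bu_j^*)$, where $r\geq1$, $\bb\geq0$, and $\bu_j$ is the vector of a simple local system $U_j$. Then
\[
h:=e(\bb)+\sum_j\bigl(2-(\bu_j,\bu_j)\bigr)<2d .
\]
\end{lem}

\begin{proof}
Expanding $(\bv,\bv)$, we find that
\begin{align}\label{gap}
2(2d-h)=c(\bb)+\eta(\bb)+2\sum_j\bigl(c(\bu_j)-2\bigr).
\end{align}
For $\bu=\bu_j$, put $\Delta_{ia}=u_{ia}-u_{i,-a}$ and $D=\sum_i\sum_{a>0}\Delta_{ia}^2$. Then
\[
c(\bu)=c\bigl(\tfrac12(\bu+\bu^*)\bigr)+\tfrac12D,\qquad(\bu,\bu^*)=(\bu,\bu)-D .
\]
Taking determinants on $U_j$ gives
\begin{align}\label{det}
\prod_i\prod_{a>0}\xi_{ia}^{\Delta_{ia}}=1,
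\end{align}
and so $D\neq1$. If $D\geq2$, then $c(\bu)>1$. If $D=0$, then $c(\bu)$ is positive and even by \eqref{parity}. So $c(\bu_j)\geq2$ for all $j$. If $\bb\neq0$, then $c(\bb)+\eta(\bb)>0$ by Lemma~\ref{Q}(1), because $b$ is even. By \eqref{gap}, it remains to exclude the case where $\bb=0$ and $c(\bu_j)=2$ for all $j$.

In this case $(\bv,\bu_j)=(\bu_j,\bu_j)-2\leq0$. We call $\bu_j$ \emph{imaginary} if $(\bu_j,\bu_j)\leq0$. By \eqref{norm}, some $\bu=\bu_j$ is imaginary. For such a $\bu$, we have
\[
0\leq c(\bu+\bu^*)=4+2(\bu,\bu)-2D,
\]
with equality only if $\bv=\bu+\bu^*$. If $(\bu,\bu)=-2$, then $D=0$ and $\bv=2\bu$, so $\eta(\bu)=0$, contrary to \eqref{parity}. Two possibilities are left.
\begin{itemize}
\item[(a)] $\bv=\bu+\bu^*$, with $(\bu,\bu)=0$ and $D=2$.
\item[(b)] Every imaginary $\bu_j$ is symmetric and satisfies $(\bu_j,\bu_j)=0$.
\end{itemize}

We claim that $(\bv,\bv)=-4$. This is clear in case (a). In case (b), let $\nu$ be the number of $j$ with $\bu_j$ imaginary, so that $(\bv,\bv)=-4\nu$. For an imaginary $\bu$, we have $-2=(\bv,\bu)=2\sum_j(\bu,\bu_j)$, and no term is positive. So $(\bu,\bu_l)=-1$ for one index $l$, and the other terms vanish. By \eqref{parity}, $\bu_l$ is not symmetric. Hence $U_l$ occurs only once among the $U_j$ and $U_j^*$. If $\bu'$ is imaginary, then $(\bu,\bu')=0$. So $\bu-\bu'$ is an isotropic vector of $\bv^\perp$, and $\bu'=\bu$. Therefore
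\[
2=c(\bu_l)=-(\bu_l,\bv-\bu_l)\geq-2\nu\,(\bu_l,\bu)=2\nu .
\]
Thus $\nu=1$, as claimed.

By \eqref{norm}, we now have $\sum_i\sum_{a>0}(m_i-v_{ia})v_{ia}=2$. A nonzero term equals $1$ if $m_i=2$, and it is at least $3$ if $m_i\geq4$. So there are exactly two pairs $\xi_{i,\pm a}$ of non-maximal multiplicity. They have multiplicity $1$ and belong to classes with $m_i=2$.

Suppose that they belong to different classes. Then $4\mid n$, and the numbers $\rk(C_i-1)$ for the remaining classes add up to $4$. These classes are uniform, with $n/m_i$ odd. So $4\mid m_i$ and $\rk(C_i-1)\geq2m_i\geq8$, which is absurd.

So both pairs belong to one class, say $C_1$, and $n\geq6$. The numbers $\rk(C_i-1)$ for $i\geq2$ add up to $n+2$, and each lies between $2n/3$ and $n-2$. Hence $4n/3\leq n+2$. Thus $n=6$, and $C_1$ has multiplicities $(1,1,2,1,1)$.

In case (a), $\Delta_{11}$ and $\Delta_{12}$ are odd. So they equal $\pm1$ and all other $\Delta_{ia}$ vanish. Then \eqref{det} says that two eigenvalues of $C_1$ coincide, a contradiction. In case (b), $2\bu\leq\bv$ forces $\bu$ to have rank one. Then $(\bu,\bu)=2$, again a contradiction. The lemma is proved.
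\end{proof}

\subsection{The reducible locus}

We combine Lemma~\ref{Levi} with an isotropy argument of the kind used by Faltings~\cite{F93} and Ginzburg~\cite{G01} for the global nilpotent cone.

\begin{prop}\label{reducible}
In the stack of all solutions of \eqref{eq}, those which are not simple form a locus of dimension less than $2d$.
\end{prop}

\begin{proof}
An irreducible solution which is not simple is an orthogonal sum of two irreducible symplectic ones. By \eqref{e}, these form loci of dimension at most $e(\bb)+e(\bv-\bb)=2d-c(\bb)<2d$.

Now let $Y$ be an irreducible $G$-stable variety of reducible solutions. It is dominated by an irreducible variety $\widetilde Y$ of pairs $(\varrho,P)$, where $P$ is minimal among the parabolic subgroups containing $\varrho$. Take a general point of $\widetilde Y$, at which the differential of $\widetilde Y\to Y$ is surjective. Let $\p=\mathrm{Lie}(P)$, and let $\mathfrak l$ be its Levi quotient. By minimality, the local system $\mathfrak l$ is $\mathfrak{sp}(U_0)\oplus\bigoplus_{j\geq1}\mathfrak{gl}(U_j)$, where $U_0$ is irreducible or zero and the other $U_j$ are simple. So $\dim\Hp(\mathfrak l)$ is the number $h$ of Lemma~\ref{Levi}.

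Put $h^0=\dim H^0(\g)$. The cup product makes $\Hp(\g)$ a symplectic space of dimension $2d+2h^0$. The image $W$ of $T_\varrho Y$ in it has dimension $\dim Y-\dim G+h^0$. Each class in $W$ comes from $H^1(\p)$, by the choice of the point. It even comes from $\Hp(\p)$, since the local monodromies are semisimple, so that the local cohomology of $\p$ injects into that of $\g$. The invariant form of $\g$, restricted to $\p$, is pulled back from $\mathfrak l$. So the cup product has rank at most $h$ on $W$. Therefore $\dim W\leq d+h^0+h/2$, and
\[
\dim Y-\dim G\leq d+h/2<2d .\qedhere
\]
\end{proof}

\subsection{The theta divisor}

Let $\mathcal V$ be the vector bundle of rank $n$ associated with $E\in\Bun$. By \eqref{RR} and \eqref{critical}, we have $\chi(\mathcal V)=0$. So
\[
\Theta=\{E\in\Bun\mid H^0(\mathcal V)\neq0\}
\]
is the zero locus of a section of the determinant line bundle. It is nonempty, because $v_{i0}\geq2$ allows $\mathcal V$ to have a trivial symplectic summand of rank two. A nonzero $\sigma\in H^0(\mathcal V)$ gives the line $\C\sigma^2\subseteq\g_E$. As $\dim I(\cO_1)\leq d$, we see that $\Theta\neq\Bun$. So $\Theta$ is a divisor.

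\begin{thm}\label{two}
The variety $\X^s(\bC)$ has exactly two components. Under Lemma~\ref{RH}, one of them dominates $\Bun$ and the other one lies over $\Theta$.
\end{thm}

\begin{proof}
Let $S$ be either $\Bun$ or a component of $\Theta$. We first show that $\Aut(E)^\circ$ is unipotent for a general $E\in S$. If it is not, let $x\in\g_E$ be the derivative of a nontrivial cocharacter. When $S\subseteq\Theta$, choose also an eigenvector $\sigma\in H^0(\mathcal V)$ of $x$. Then all elements of the line $x+\C\sigma^2$ have the same characteristic polynomial as $x$. There are countably many possibilities for this polynomial, and finitely many orbits for each. So there is a non-nilpotent orbit $\cO$ such that $I(\cO)\to\Bun$ has fibers of dimension at least $\codim S$ over a dense subset of $S$. This contradicts Proposition~\ref{top}.

Next, such a bundle $E$ carries a connection, by the argument of Atiyah~\cite{A57}. Indeed, let $x\in\g_E$, and filter $\mathcal V$ by the subbundles $\ker x^j$. Their fibers at $p_i$ are stable under $t_i$, and hence under $\lambda_i$. So the image of $o(E)$ in $H^1(\mathrm{End}(\mathcal V)\otimes K)$ is represented by a cocycle that preserves the filtration. Its trace pairing with $x$ vanishes, because $x$ is nilpotent. Thus $o(E)=0$.

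Let $r$ be the general value of $\dim\g_E$ on $S$, so that $r\geq\codim S$. The connections on general bundles of $S$ form an irreducible stack of dimension $\dim S+d+r\geq2d$. By Lemma~\ref{RH} and Proposition~\ref{reducible}, its general member has simple monodromy. Since $\Conn^{\irr}$ is smooth of dimension $2d$, we get a component of $\X^s(\bC)$ whose image in $\Bun$ has closure $S$. The two choices of $S$ give two different components, and there is no other one by Theorem~\ref{connected}.
\end{proof}

Theorem~\ref{B} follows from Theorems~\ref{connected} and~\ref{two} and Lemma~\ref{uniform}.

\subsection{The additive problem}

We drop the standing assumption of this section. Let $O_1,\dots,O_k$ be nonzero semisimple orbits in $\mathfrak{sp}_n$, and let $m_i$ be the largest multiplicity of an eigenvalue of $O_i$. Let $\mathfrak Y$ be the variety of conjugacy classes of tuples $(Y_i)\in\prod_iO_i$ with sum zero and without a nonzero proper invariant subspace.

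\begin{cor}\label{additive}
Assume that $\sum_i(n-m_i)\geq2n$. Then $\mathfrak Y$ is connected unless $\sum_i\rk O_i=2n$. In the latter case it has exactly two components, except that it is empty if $k=3$ and each orbit has three eigenvalues of multiplicity $n/3$.
\end{cor}

\begin{proof}
Let $\Lambda\subset\C$ be the group generated by all eigenvalues. After rescaling, we may assume that $\Lambda\cap\mathbb Z=0$. The classes $C_i=\exp(2\pi\sqrt{-1}\,O_i)$ then have the same multiplicities as the $O_i$, and they do not have the eigenvalue $-1$.

To a point of $\mathfrak Y$ we attach the connection $\mathrm d-\sum_iY_i\,\mathrm dz/(z-p_i)$ on the trivial bundle. A flat subbundle has degree in $\Lambda\cap\mathbb Z=0$, so it is constant. Hence the monodromy is simple. This identifies $\mathfrak Y$ with the part of $\X^s(\bC)$ where the logarithmic extension with these residues is trivial. That part is the complement of a closed analytic subset, so the upper bounds follow from Theorem~\ref{B}.

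In the case with two components, choose the $t_i$ and their logarithms close to $1$ and $0$, and choose $\lambda_i$ such that $\lambda_i+\log t_i/2\pi\sqrt{-1}\in O_i$. Then $\Bun$ is the stack of symplectic bundles on $\mathbb P^1$ with isotropic flags at the $p_i$, and the underlying bundle of a connection is the above extension. The trivial bundles form an open substack. It meets $\Theta$, as one sees by taking the isotropic flags in a fixed symplectic subspace of codimension two. The proof of Theorem~\ref{two} applies to every component of $\Theta$, so both components of $\X^s(\bC)$ meet $\mathfrak Y$.
\end{proof}

\begin{thebibliography}{BLST18}

\bibitem[A57]{A57} M.~F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957).

\bibitem[BS15]{BS15} V.~Balaji and C.~S. Seshadri, \emph{Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface}, J. Algebraic Geom. \textbf{24} (2015).

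\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[BLST18]{BLST18} R.~Bezrukavnikov, M.~W. Liebeck, A.~Shalev and P.~H. Tiep, \emph{Character bounds for finite groups of Lie type}, Acta Math. \textbf{221} (2018).

\bibitem[B11]{B11} P.~Boalch, \emph{Riemann--Hilbert for tame complex parahoric connections}, Transform. Groups \textbf{16} (2011).

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[CB01]{CB01} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001).

\bibitem[CB03]{CB03} W.~Crawley-Boevey, \emph{On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero}, Duke Math. J. \textbf{118} (2003).

\bibitem[CB04]{CB04} W.~Crawley-Boevey, \emph{Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity}, Publ. Math. IH\'ES \textbf{100} (2004).

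\bibitem[CBH25]{CBH25} W.~Crawley-Boevey and A.~Hubery, \emph{The Deligne--Simpson problem}, arXiv:2509.11998.

\bibitem[F93]{F93} G.~Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993).

\bibitem[G01]{G01} V.~Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. \textbf{109} (2001).

\bibitem[HLR13]{HLR13} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties II}, Adv. Math. \textbf{234} (2013).

\bibitem[H10]{H10} J.~Heinloth, \emph{Uniformization of $\mathcal G$-bundles}, Math. Ann. \textbf{347} (2010).

\bibitem[He26]{He26} L.~Hennecart, \emph{The Deligne--Simpson problem via 2-Calabi--Yau categories}, arXiv:2604.06991.

\bibitem[Ka80]{Ka80} V.~G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. \textbf{56} (1980).

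\bibitem[KNWG]{KNWG} M.~Kamgarpour, G.~Nam, B.~Whitbread and S.~Giannini, \emph{Counting points on generic character varieties}, preprint, 2024.

\bibitem[K04]{K04} V.~P. Kostov, \emph{The Deligne--Simpson problem---a survey}, J. Algebra \textbf{281} (2004).

\bibitem[Li93]{Li93} J.~Li, \emph{The space of surface group representations}, Manuscripta Math. \textbf{78} (1993).

\bibitem[LST20]{LST20} M.~W. Liebeck, A.~Shalev and P.~H. Tiep, \emph{Character ratios, representation varieties and random generation of finite groups of Lie type}, Adv. Math. \textbf{374} (2020).

\bibitem[LS79]{LS79} G.~Lusztig and N.~Spaltenstein, \emph{Induced unipotent classes}, J. London Math. Soc. (2) \textbf{19} (1979).

\bibitem[R88]{R88} R.~W. Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. \textbf{57} (1988).

\bibitem[S25]{S25} C.~Shu, \emph{The tame Deligne--Simpson problem}, arXiv:2509.11841.

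\bibitem[S26]{S26} C.~Shu, \emph{The irreducibility of tame character varieties}, arXiv:2611.33976.

\bibitem[So13]{So13} A.~Soibelman, \emph{The moduli stack of parabolic bundles over the projective line, quiver representations, and the Deligne--Simpson problem}, arXiv:1310.1144.

\end{thebibliography}

\end{document}
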